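# A short proof of the Győri–Salia–Zamora theorem on connected hypergraphs without long Berge paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Győri, Salia and Zamora determined the largest connected $r$-uniform hypergraph on $n$ vertices with no Berge path of length $k$, for $r\ge3$, $k\ge 2r+13$ and large $n$. We give a short proof, including uniqueness, that quotes only König's matching theorem. It works for all $k\ge 2r+1$ and $n\ge 8\binom kr$.

## 1. Introduction

An *$r$-graph* is a simple $r$-uniform hypergraph. A *Berge path of length $\ell$* is a sequence $v_1,e_1,v_2,\dots,e_\ell,v_{\ell+1}$ of distinct vertices and distinct hyperedges with $v_i,v_{i+1}\in e_i$. Throughout, $r\ge3$ and $k\ge 2r+1$. We write

$$k=2a+1+\varepsilon\quad(\varepsilon\in\{0,1\}),\qquad D=\binom a{r-1}.$$

Thus $a=\lfloor (k-1)/2\rfloor$ and $D\ge a\ge r\ge3$.

The $n$-vertex $r$-graph $\mathcal H_{n,k}$ has a distinguished set $A$ of $a$ vertices. Its hyperedges are all $r$-sets with at most one vertex outside $A$. If $\varepsilon=1$, we also fix two vertices $b_1,b_2\notin A$ and add all $r$-sets $e$ with $e\setminus A=\{b_1,b_2\}$. The number of hyperedges is

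$$h(n)=\binom ar+D(n-a)+\varepsilon\binom a{r-2}.$$

This $r$-graph is connected. Removing the vertices of $A$ from the vertex sequence of a Berge path leaves at most $a+1$ segments. Each is a single vertex, except that one may consist of $b_1,b_2$ when $\varepsilon=1$. So the path has at most $2a+1+\varepsilon=k$ vertices, and its length is less than $k$.

**Theorem.** *Let $r\ge3$, $k\ge2r+1$ and $n\ge8\binom kr$. If $H$ is a connected $n$-vertex $r$-graph with no Berge path of length $k$, then $e(H)\le h(n)$, with equality if and only if $H\cong\mathcal H_{n,k}$.*

### Previous results

For graphs, the problem was solved by Kopylov [8] and by Balister, Győri, Lehel and Schelp [2]. For $r\ge3$ and large $n$, the following is known.

- Füredi, Kostochka and Luo [4] proved the bound for $k\ge4r$, as part of their study of 2-connected hypergraphs.
- Győri, Salia and Zamora [7] proved the bound and uniqueness for $k\ge2r+13$. They find a long Berge cycle by a case analysis that uses the extremal theorem for long Berge cycles [3], and then study the hyperedges around that cycle. Gerbner, Nagy, Patkós, Salia and Vizer [6] developed this method into a stability theorem.
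- Zhao, Gerbner and Zhou [11] extended the bound to $k\ge2r+1$. (Their $k$ counts vertices, and their theorem does not state uniqueness.) They pass to an auxiliary red–blue graph and use a coloured Kelmans operation to apply a theorem of Ai, Lei, Ning and Shi [1] on connected graphs without long paths. They then optimise over colourings of the candidate extremal graphs. A separate argument handles the case where the auxiliary graph is disconnected.

Shorter paths behave differently; see [9, 10].

### What is new

The main contribution is the proof. We also use the red–blue graph, but we **first set aside a longest Berge path of $H$**. Comparison with this path controls the auxiliary graph whether or not that graph is connected. After two simple deletion rules, interchanging the first two vertices of a path shows that the surviving vertices off the fixed path are independent. This yields a Berge copy of $K_{a,a+8}$ (Section 3), and any such copy forces both the exact bound and uniqueness (Section 4).

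No extremal or stability theorem for paths or cycles is used, and neither is the Kelmans operation. The parity of $k$ matters only in the final step.

The Theorem contains the main theorem of [7], including the explicit threshold for $n$ in its proof, which exceeds $\binom{r(k-1)}r\ge 2^r\binom kr\ge8\binom kr$. It also gives uniqueness and an explicit threshold throughout the range of [11].

## 2. Preliminaries

From now on, $H$ is a connected $n$-vertex $r$-graph in which every Berge path has at most $k$ vertices.

The *incidence graph* of $H$ has the vertices and hyperedges of $H$ as its *nodes*, with $v$ joined to $e$ when $v\in e$. It is connected. Berge paths are the paths of this graph whose ends are both vertices, and *Berge cycles* are its cycles. The *vertices* of a Berge path or cycle are only those that occur on it as nodes. *Disjoint* means having no common node.

We use connectivity only through the following observation.

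**Observation 1.** *Let $C$ be a Berge cycle and $Z$ a nonempty set of nodes disjoint from $C$. Then some path of the incidence graph starts in $Z$, has no other node in $Z$, contains all vertices of $C$, and ends at one of them.*

Indeed, take a shortest path from $Z$ to $C$ and continue around $C$.

A graph $G$ is *represented* in $H$ if there are distinct hyperedges $\phi(uv)\supseteq\{u,v\}$, one for each edge $uv$ of $G$. Paths and cycles of $G$ then give Berge paths and cycles with the same vertices. If the edges of $G$ are coloured red and blue, its *weight* $w(G)$ is the number of red edges plus the number of blue copies of $K_r$.

Part (i) of the next lemma is due to Füredi, Kostochka and Luo [3] and Gerbner, Methuku and Palmer [5]. An estimate like (ii) appears in [11].

**Lemma 2.**

(i) *For every set $F$ of hyperedges of $H$ there is a red–blue graph $G$ on $V(H)$, represented by hyperedges in $F$, with $|F|\le w(G)$.*

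(ii) *Deleting a vertex of degree $d\le a$ from a red–blue graph lowers the weight by at most $D-(a-d)$.*

*Proof.* (i) Form a bipartite graph by joining each pair of vertices to the members of $F$ that contain it. By König's theorem, it has a matching $M$ and a vertex cover consisting of exactly one end of each edge of $M$. Let the edges of $G$ be the matched pairs, represented by their partners. Colour a matched pair blue if it is in the cover, and red otherwise.

The members of $F$ in the cover correspond bijectively to the red edges. Every other member of $F$ has all its pairs in the cover, so it spans a blue $K_r$.

(ii) If the vertex has $j$ blue edges, the loss is at most $d+\binom j{r-1}-j$. The expression $\binom j{r-1}-j$ is at most $0$ for $j\le r-2$. It is nondecreasing for $j\ge r-2$, since its increment is $\binom j{r-2}-1$. As $j\le a$ and $D-a\ge0$, it is at most $D-a$. ∎

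## 3. Finding a complete bipartite graph

Fix a longest Berge path $P$ of $H$, with vertices $v_1,\dots,v_p$ in order. Then $p\le k\le2a+2$. The next lemma is the heart of the proof. It combines classical longest-path counting with a single Pósa rotation.

**Lemma 3.** *Let $U\subseteq V(H)\setminus V(P)$, and let $G$ be a graph on $V(P)\cup U$ represented by hyperedges not on $P$. Suppose that, in $G$, every vertex of $U$ has degree at least $a$, and no two adjacent vertices of $U$ both have degree $a$. Then the neighbourhood of each vertex of $U$ consists of exactly $a$ of the vertices $v_2,\dots,v_{p-1}$, no two of them consecutive.*

*Proof.* Assume $U\neq\emptyset$, and let $Q=x_1x_2\dots x_q$ be any longest path in $G[U]$. All neighbours of $x_1$ lie on $P$ or $Q$. We claim that

$$\deg_G(x_1)=a,\qquad\text{and}\qquad x_1x_3\in E(G)\ \text{ if } q\ge3. \tag{1}$$

Suppose first that $x_1$ has $t\ge1$ neighbours on $P$. No two of them are consecutive, since otherwise we could insert $x_1$ into $P$. If $v_i$ is one of them, we can follow $x_q\dots x_1v_i$ and continue along $P$ in either direction. Neither resulting Berge path is longer than $P$, so

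$$q+1\le i\le p-q. \tag{2}$$

Hence $2t-1\le p-2q\le 2a+2-2q$, which gives $t+q\le a+1$. Therefore

$$a\le\deg_G(x_1)\le t+(q-1)\le a.$$

So $x_1$ has degree $a$ and is adjacent to all other vertices of $Q$, and (1) holds.

Suppose instead that $x_1$ has no neighbour on $P$. If $x_j$ is a neighbour with $j\ge3$, then $x_1\dots x_jx_1$ gives a Berge cycle disjoint from $P$. Observation 1 gives a path that starts at a node $z$ of $P$, otherwise avoids $P$, and covers these $j$ vertices. One of the two segments of $P$ from an end to $z$ has at least $p/2$ vertices. Joining the two paths shows that $p/2+j\le p$, so $j\le a+1$. Since $x_1$ has at least $a$ neighbours, they are exactly $x_2,\dots,x_{a+1}$. Again (1) holds.

If $q\ge2$, then by (1) the sequence $x_2x_1x_3\dots x_q$ (just $x_2x_1$ if $q=2$) is also a longest path in $G[U]$. Applying (1) to it gives $\deg_G(x_2)=a$. The adjacent vertices $x_1,x_2$ then contradict the hypothesis.

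Thus $q=1$. So $U$ is independent, and any vertex of $U$ can serve as $x_1$. The first case, with (2), gives the conclusion. ∎

We reach the hypotheses of Lemma 3 by deleting vertices of small degree, a standard device also used in [6, 7, 8, 11].

**Proposition 4.** *If $n\ge8\binom kr$ and $e(H)\ge D(n-a)$, then $K_{a,a+8}$ is represented in $H$.*

*Proof.* Apply Lemma 2(i) to the hyperedges not on $P$. This gives a red–blue graph $G$ with $e(H)\le p-1+w(G)$. Perform the following operations as long as possible, with degrees taken in the current graph:

- delete a vertex outside $P$ of degree less than $a$;
- delete, one after the other, two adjacent vertices outside $P$ that both have degree $a$.

By Lemma 2(ii), these operations lower the weight by at most $D-1$ and $2D-1$ respectively. In either case the loss is at most $D-\frac12$ per vertex.

Let $s$ be the number of deleted vertices, and let $U$ be the set of surviving vertices outside $P$, so that $n=p+s+|U|$. Lemma 3 applies to the remaining graph. In particular, each vertex of $U$ has degree $a$, so deleting $U$ as well would lose weight at most $D|U|$. The graph then left on $V(P)$ has weight at most $\binom k2+\binom kr\le2\binom kr$. Consequently

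$$D(n-a)\le e(H)\le p-1+\Big(D-\frac12\Big)s+D|U|+2\binom kr\le Dn-\frac s2+2\binom kr .$$

Since $Da=a\binom a{r-1}\le\binom{2a}r\le\binom kr$, we obtain $s\le6\binom kr$. Using $k\ge 2a+1\ge7$, we get

$$|U|\ge2\binom kr-k\ge 2\binom k3-k\ge k^2\ge(a+1)(a+8).$$

There are at most $\binom{a+1}{a}=a+1$ ways to choose $a$ pairwise nonconsecutive vertices from the at most $2a$ vertices $v_2,\dots,v_{p-1}$. By Lemma 3, some $a+8$ vertices of $U$ therefore have the same $a$ neighbours. ∎

## 4. The complete bipartite graph forces the structure

**Proposition 5.** *If $K_{a,a+8}$ is represented in $H$, then $e(H)\le h(n)$, with equality only if $H\cong\mathcal H_{n,k}$.*

*Proof.* Let $\phi$ represent the complete bipartite graph with parts $A$ and $B$, where $|A|=a$ and $|B|=a+8$. A *tail* is a Berge path of $H$ whose first vertex, its *root*, is in $A$ and whose other vertices are outside $A$.

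**Step 1.** *There is no tail of length $2+\varepsilon$ or more, and there are no two disjoint tails of length $2$.*

Otherwise take one tail of length exactly $2+\varepsilon$, or two disjoint tails of length $2$. In total they have at most $8$ nodes outside $A$. The sets $\{b\}\cup\{\phi(\alpha b):\alpha\in A\}$, for $b\in B$, are pairwise disjoint, so at least $a$ of them avoid these nodes. Hence there is a represented $K_{a,a}$, with $A$ as one part, that uses none of these nodes.

A single tail can be extended from its root by a path of this $K_{a,a}$ with $2a$ vertices. Two tails can be joined at their roots by such a path with $2a-1$ vertices. The resulting Berge path has $2a+2+\varepsilon$ or $2a+3$ vertices. Both numbers exceed $k$, which proves Step 1.

Now repeatedly delete from $H$ a vertex outside $A$ that lies in at most two remaining hyperedges, together with those hyperedges. Let $H'$ be the resulting $r$-graph and $n'$ its number of vertices. Every vertex of $H'$ outside $A$ lies in at least three hyperedges of $H'$, and

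$$e(H)\le e(H')+2(n-n'). \tag{3}$$

Tails are still taken in $H$, so we do not need $H'$ to be connected.

**Step 2.** *If $x,y\notin A$ are distinct vertices of a hyperedge $e$ of $H'$, then every other hyperedge of $H'$ containing $x$ is a subset of $A\cup\{x,y\}$.*

Otherwise $H'$ has a Berge path $y,e,x,e',z$ with all three vertices outside $A$. Take a longest Berge path $x_1,e_1,x_2,\dots,x_m$ of $H'$ with all vertices outside $A$, so that $m\ge3$. Choose a hyperedge $f\ni x_1$ of $H'$ other than $e_1,e_2$. It contains no $\alpha\in A$, since $\alpha,f,x_1,e_1,x_2,e_2,x_3$ would be a tail of length $3$.

If $f=e_j$ for some $j$, then $j\ge3$ and $x_j\in f$. If $f$ is not on the path, then $f\subseteq\{x_1,\dots,x_m\}$ by maximality. As $|f|\ge3$, it again contains some $x_j$ with $j\ge3$. In both cases $x_1,e_1,\dots,x_j,f,x_1$ is a Berge cycle with at least three vertices, none of them in $A$. Observation 1, applied in $H$ with $Z=A$, gives a tail of length at least $3$. This contradicts Step 1 and proves Step 2.

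Call a hyperedge of $H'$ *extra* if it has at least two vertices outside $A$.

**Step 3.** *There are at most $\varepsilon\binom a{r-2}$ extra hyperedges. If $\varepsilon=1$ and equality holds, they are exactly the $r$-sets $e$ for which $e\setminus A$ is one fixed pair.*

Let $e$ be extra, and take distinct $x,y\in e\setminus A$. There are two other hyperedges of $H'$ containing $x$. Their union has at least $r+1\ge4$ vertices, and by Step 2 it lies in $A\cup\{x,y\}$. So for at least two different roots $\alpha\in A$ there is a tail

$$\alpha,f,x,e,y\qquad\text{with}\quad f\setminus A\subseteq e\setminus A. \tag{4}$$

If $\varepsilon=0$, this contradicts Step 1, so there are no extra hyperedges.

Let $\varepsilon=1$, and let $e,e'$ be distinct extra hyperedges. Suppose that $e\setminus A$ and $e'\setminus A$ are disjoint. Choose tails as in (4) for $e$ and for $e'$, with different roots. They have no common vertex. They also have no common hyperedge, since both hyperedges of the first contain $x$ and neither hyperedge of the second does. This contradicts Step 1.

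So $e$ and $e'$ share a vertex outside $A$. By Step 2, $e'\setminus A$ is a two-element subset of $e\setminus A$, and by symmetry the two sets are equal. Thus either there is at most one extra hyperedge, or every extra hyperedge consists of the same pair and $r-2$ vertices of $A$. Since $\binom a{r-2}>1$, Step 3 follows.

Finally, $H'$ has at most $\binom ar+D(n'-a)$ hyperedges that are not extra. Hence $e(H')\le h(n')$, with equality only if $H'\cong\mathcal H_{n',k}$. By (3),

$$e(H)\le h(n')+2(n-n')=h(n)-(D-2)(n-n')\le h(n).$$

As $D\ge3$, equality forces $n'=n$ and $H=H'\cong\mathcal H_{n,k}$. ∎

**Proof of the Theorem.** Suppose $e(H)\ge h(n)$. Then $e(H)\ge D(n-a)$, so $K_{a,a+8}$ is represented in $H$ by Proposition 4. Proposition 5 gives $e(H)=h(n)$ and $H\cong\mathcal H_{n,k}$. Conversely, we checked in Section 1 that $\mathcal H_{n,k}$ is connected, has $h(n)$ hyperedges and contains no Berge path of length $k$. ∎
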